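\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\GSBV}{\mathrm{GSBV}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bigabs}[1]{\bigl\lvert #1 \bigr\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\Gliminf}{\Gamma-lim\,inf}
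\DeclareMathOperator*{\Glimsup}{\Gamma-lim\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the $\BV$-phase field approximation]{A Short Proof of the $\BV$-Phase Field Approximation of the Mumford-Shah Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belz and Bredies that the Mumford-Shah functional is the $\Gamma$-limit of energies whose phase field has bounded variation. The lower bound is obtained in all dimensions at once from one inequality between measures, applied to the functions $e^{\ii ku}$. The upper bound comes from interpolation on a translated grid. The proof needs no reduction to a one-dimensional problem and no compactness, semi-continuity or density theorem in $\SBV$.
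\end{abstract}

\maketitle

\section{Introduction}

In \cite{MumSha1989} D.~Mumford and J.~Shah proposed to segment an image by balancing the smoothness of an approximation $u$ against the size of the set on which $u$ may jump. In the weak formulation on a domain $\Om\subset\R^n$, and without the fidelity term, their energy is a weighted sum of
\[
  \int_\Om \abs{\nabla u}^2\,\dd x \qquad\text{and}\qquad \HH^{n-1}(S_u)\,,
\]
where $S_u$ is the discontinuity set of $u$. The same two terms govern the variational model of brittle fracture in \cite{FraMar1998}.

The unknown set $S_u$ is hard to handle numerically. L.~Ambrosio and V.~M.~Tortorelli \cite{AmbTor1990,AmbTor1992} replaced it by a Sobolev function $v$, the phase field, which is small near $S_u$ and close to $1$ elsewhere, and they proved $\Gamma$-convergence of the resulting energies. S.~Belz and K.~Bredies \cite{BelBre2019} showed that one can also work with phase fields of bounded variation. Their theorem covers a general family of energies, the model case being
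\[
  \int_\Om (v^2+\eta_\eps)\abs{\nabla u}^2\,\dd x+\frac1\eps\int_\Om(1-v)\,\dd x+\abs{\D v}(\Om)\,,
  \qquad 0<\eta_\eps\ll\eps\,.
\]

The proof in \cite{BelBre2019} follows the scheme that is customary for such results (see \cite{Bra1998}). The lower bound is first shown on the real line, where the jumps and the gradient are treated by separate arguments. It is then lifted to $\R^n$ by slicing, localization and a supremum over all directions. The upper bound rests on the theorem of G.~Cortesani and R.~Toader \cite{CorToa1999} on the density of functions with polyhedral jump set.

Here we prove the same theorem, under the same assumptions, without any of these steps. For the lower bound we multiply $g(u_\eps)$, where $\abs g\le1$, by a function of the phase field and differentiate the product. With $g(t)=e^{\ii kt}$ we obtain in the limit
\begin{equation}\label{eq:intro}
  k\abs{\nabla u-\xi}\,\LL^n+k\abs{\D^cu}
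  +\bigabs{e^{\ii ku^+}-e^{\ii ku^-}}\,\HH^{n-1}\llcorner S_u\le\frac{\mu}{\lambda}
  \qquad\text{for all }k>0\,.
\end{equation}
The field $\xi$ is controlled by the bulk energy, the measure $\mu$ is controlled by the phase field energy, and $\lambda$ is a constant. Letting $k\to\infty$ identifies $\nabla u$ and removes the Cantor part. The supremum over $k$ gives the surface term with its sharp factor $2$, which is the diameter of the unit circle. For the upper bound we interpolate $u$ itself on a grid. The phase field is set to zero on thin slabs around most of $S_u$ and on the few cubes with an edge that meets the rest of $S_u$.

Both arguments have predecessors. Recognizing $\SBV$-functions through the chain rule is the idea behind the proofs of the $\SBV$ compactness theorem by L.~Ambrosio \cite{Amb1995} and by G.~Alberti and C.~Mantegazza \cite{AlbMan1997}. A product of $u_\eps$ with a function of the phase field is used for compactness in \cite{BelBre2019}. That a collapsing set pays twice for the jump it conceals is known from the work of A.~Braides, A.~Chambolle and M.~Solci \cite{BraChaSol2007}; see also \cite{CriFri2020}. Averaging over translations of a grid and discarding bad cubes goes back to M.~Gobbino \cite{Gob1998} and A.~Chambolle \cite{Cha1999,Cha2004}. Splitting the jump set into a regular part and a small remainder is common in density proofs, for instance in \cite{Cha2004,ConFocIur2019}. The two-valued recovery phase field and its width are taken from \cite{BelBre2019}. What we add is the observation that the chain rule argument yields the whole sharp lower bound through \eqref{eq:intro}, and that a single interpolation already gives a recovery sequence, so that $u$ never has to be reconstructed near its jumps.

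Section~\ref{sec:prelim} lists the textbook facts on which we rely. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Two routine lemmas are proved in Appendix~\ref{sec:aux}.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\Om\subset\R^n$ is open and bounded, and $e_1,\dots,e_n$ is the standard basis. We write $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$, and $\1_E$ is the function equal to $1$ on $E$ and to $0$ elsewhere.

\subsection{Measure theory}
Lebesgue measure and $(n-1)$-dimensional Hausdorff measure are denoted by $\LL^n$ and $\HH^{n-1}$. Total variations of $\R^n$- or $\C^n$-valued measures refer to the Euclidean norm. A subset of $\R^n$ of diameter $d\le\delta$, moved along the segment $[0,\delta]e_i$, stays in a box of volume $2\delta d^{n-1}$. Hence the definition of $\HH^{n-1}$ gives, for the outer measures,
\begin{equation}\label{eq:sweep}
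  \LL^n\bigl(A-[0,\delta]e_i\bigr)\le C_n\,\delta\,\HH^{n-1}(A)\qquad\text{for all }A\subset\R^n,\ \delta>0\,.
\end{equation}
The symbol $C_n$ always stands for a constant that depends only on $n$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
For functionals $F_j$ on a metric space, $\Gliminf_j F_j(x)$ and $\Glimsup_j F_j(x)$ are the infima of $\liminf_j F_j(x_j)$ and $\limsup_j F_j(x_j)$ over all sequences $x_j\to x$. Both are lower semi-continuous in $x$ (see \cite{Dal1993}). If both equal $F$, then $F_j$ $\Gamma$-converges to $F$. Statements about $\eps\to0$ are meant along every sequence $\eps_j\to0$.

\subsection{Functions of bounded variation}
Our reference is \cite{AmbFusPal2000}. For a function $u$ let $u^\pm$ be its approximate upper and lower limits, let $S_u=\{u^-<u^+\}$, and let $\tilde u$ be the common value of $u^\pm$ outside $S_u$. The derivative of $u\in\BV(\Om)$ is the sum of the mutually singular measures $\nabla u\,\LL^n$, $\D^cu$ and $\D^ju=(u^+-u^-)\nu_u\HH^{n-1}\llcorner S_u$, where $\nu_u$ is a unit normal. The space $\SBV(\Om)$ is defined by $\D^cu=0$.

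We write $u\in\GSBV(\Om)$ if all truncations $u^M=(-M)\vee u\wedge M$ are locally in $\SBV$. In that case $\abs{\nabla u^M}$ increases a.e.\ to $\abs{\nabla u}$ and $S_{u^M}$ increases to $S_u$ as $M\to\infty$. The spaces $\SBV^2$ and $\GSBV^2$ are obtained by requiring in addition that $\nabla u\in L^2$ and $\HH^{n-1}(S_u)<\infty$. Truncations of functions in $\GSBV^2(\Om)$ lie in $\SBV^2(\Om)$. The perimeter $\Per(E)=\abs{\D\1_E}(\R^n)$ is subadditive under unions, and it is at most $\HH^{n-1}(\partial E)$ for open $E$.

We use the following four facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{chain} \emph{Chain rule} \cite[Theorem~3.96]{AmbFusPal2000}. If $u\in\BV(\Om)$ and $g\in C^1(\R;\C)$ is Lipschitz, then $g(u)$ has bounded variation and
\[
  \D g(u)=g'(u)\nabla u\,\LL^n+g'(\tilde u)\,\D^cu+\bigl(g(u^+)-g(u^-)\bigr)\nu_u\,\HH^{n-1}\llcorner S_u\,.
\]
\item\label{rect} \emph{Rectifiability} \cite[Theorem~3.78 and Proposition~2.76]{AmbFusPal2000}. For $u\in\BV$, countably many rotated graphs of Lipschitz functions $\R^{n-1}\to\R$ cover $\HH^{n-1}$-almost all of $S_u$.
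\item\label{ftc} \emph{Fundamental theorem of calculus} \cite[Theorems~3.107 and~3.108]{AmbFusPal2000}. Let $u\in\SBV(\R^n)$ and $\delta>0$, and let $\partial_iu=\nabla u\cdot e_i$. For a.e.\ $x$ such that the segment $x+[0,\delta]e_i$ misses $S_u$,
\[
  \frac{u(x+\delta e_i)-u(x)}{\delta}=\int_0^1\partial_iu(x+t\delta e_i)\,\dd t\,.
\]
\item\label{trace} \emph{Traces and changes of variables} \cite[Theorems~3.16 and~3.87, Corollary~3.89]{AmbFusPal2000}. If $\partial\Om$ is Lipschitz, then $u\in\BV(\Om)$ has an approximate limit from inside $\Om$ at $\HH^{n-1}$-a.e.\ boundary point. Its extension by zero lies in $\BV(\R^n)$, and its derivative is $\D u$ plus a jump part on $\partial\Om$. If $w\in\BV(\R^n)$ and $R$ is a bi-Lipschitz map of $\R^n$ onto itself, then $w\circ R\in\BV(\R^n)$, and $\abs{\D(w\circ R)}$ is at most a constant times the image of $\abs{\D w}$ under $R^{-1}$.
\end{enumerate}

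\subsection{Convex functions}
The conjugate of a function $\varphi$ on an interval $I$ is $\varphi^*(t)=\sup_{s\in I}(st-\varphi(s))$. Nothing beyond this definition is needed.

\section{Main Result}\label{sec:main}

The hypotheses are those of \cite[Assumption~3.1]{BelBre2019}.

\begin{assumption}\label{ass}
The following data are given for $0<\eps<\eps_0$. Unless indicated otherwise, limits refer to $\eps\to0$.
\begin{enumerate}[label={[A\arabic*]}]
\item\label{A1} Continuous functions $W_\eps\colon[0,1]\to[0,\infty)$, which converge in $L^1(0,1)$ to a function $W$ whose essential support contains $1$. We put $c_0=\int_0^1W\,\dd s>0$.
\item\label{A2} Convex functions $\varphi_\eps\colon W_\eps([0,1])\to\R$ with $\varphi_\eps(W_\eps(1))\to0$ and with $\inf_{[0,T]}\varphi_\eps\circ W_\eps\to\infty$ for each $T\in(0,1)$.
\item\label{A3} Convex functions $\psi_\eps\colon[0,\infty)\to[0,\infty)$ with $\psi_\eps\ge\varphi_\eps^*$ on $[0,\infty)$ and $\psi_\eps(0)\to0$. The slopes $c_\eps=\lim_{t\to\infty}\psi_\eps(t)/t$ are finite and tend to $c_0$. Moreover, $\psi_\eps(t)\ge ct+d$ with fixed constants $c>0$ and $d\in\R$.
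\item\label{A4} Numbers $\eta_\eps>0$ with $\eta_\eps\varphi_\eps(W_\eps(0))\to0$.
\item\label{A5} A non-decreasing Lipschitz function $f\colon[0,1]\to[0,\infty)$, independent of $\eps$, which vanishes at $0$ and nowhere else.
\end{enumerate}
\end{assumption}

For $v\in\BV(\Om;[0,1])$ we abbreviate the phase field energy by
\[
  P_\eps(v)=\int_\Om\varphi_\eps\bigl(W_\eps(v)\bigr)+\psi_\eps\bigl(\abs{\nabla v}\bigr)\,\dd x
  +c_\eps\bigl(\abs{\D^jv}(\Om)+\abs{\D^cv}(\Om)\bigr)\,.
\]
It is non-negative by Lemma~\ref{lem:phase}.

\begin{theorem}[{\cite[Theorem~3.2]{BelBre2019}}]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $\Om\subset\R^n$ is a non-empty bounded open set with Lipschitz boundary. On $L^1(\Om)\times L^1(\Om)$ consider
\[
  F_\eps(u,v)=\int_\Om\bigl(f(v)+\eta_\eps\bigr)\abs{\nabla u}^2\,\dd x+P_\eps(v)
  \quad\text{if }u\in H^1(\Om),\ v\in\BV(\Om;[0,1])\,,
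\]
and
\[
  F(u,v)=f(1)\int_\Om\abs{\nabla u}^2\,\dd x+2c_0\HH^{n-1}(S_u)
  \quad\text{if }u\in\GSBV^2(\Om),\ v=1\text{ a.e.}\,,
\]
both being $+\infty$ in all other cases. Then $F_\eps$ $\Gamma$-converges to $F$ in the strong topology of $L^1(\Om)\times L^1(\Om)$ as $\eps\to0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the $\liminf$-inequality in Proposition~\ref{prop:liminf}. Proposition~\ref{prop:grid} contains the grid construction, and Proposition~\ref{prop:limsup} turns it into the $\limsup$-inequality. In both halves we pass to bounded functions by means of
\begin{equation}\label{eq:trunc}
  F_\eps(u^M,v)\le F_\eps(u,v)\qquad\text{and}\qquad F(u,1)=\sup_{M>0}F(u^M,1)\,.
\end{equation}
The second relation holds for all $u\in L^1(\Om)$ by the definition of $\GSBV$ and monotone convergence.

\begin{proposition}\label{prop:liminf}
Under the hypotheses of Theorem~\ref{thm:main}, $F\le\Gliminf_{\eps\to0}F_\eps$.
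\end{proposition}

\begin{proof}
Let $\eps_j\to0$ and $(u_j,v_j)\to(u,v)$ with $\liminf_jF_{\eps_j}(u_j,v_j)<\infty$. By \eqref{eq:trunc} we may assume that $\abs{u_j}\le M$ for some $M>0$. We pass to a subsequence along which the lower limit is attained, the energies are finite, $(u_j,v_j)$ converges a.e., and the limits
\[
  \alpha=\lim_{j\to\infty}\int_\Om f(v_j)\abs{\nabla u_j}^2\,\dd x\,,\qquad
  \beta=\lim_{j\to\infty}P_{\eps_j}(v_j)
\]
exist. Lemma~\ref{lem:phase} and \ref{A2} give $\LL^n(\{v_j\le T\})\to0$ for each $T<1$, so $v=1$ a.e. We have to show that $F(u,1)\le\alpha+\beta$.

Fix $a\in(0,1)$ and put
\[
  \lambda=\int_a^1W\,\dd s>0\,,\qquad
  h_j=\int_a^{v_j\vee a}W_{\eps_j}\,\dd s\,,\qquad
  \xi_j=\1_{\{v_j>a\}}\nabla u_j\,.
\]
Then $h_j\nabla u_j=h_j\xi_j$. By Lemma~\ref{lem:phase} and \ref{A1}, the functions $h_j$ are uniformly bounded, converge a.e.\ to $\lambda$, and satisfy $\abs{\D h_j}(\Om)\le P_{\eps_j}(v_j)$. The fields $\xi_j$ are bounded in $L^2$ because $f\ge f(a)>0$ on $[a,1]$. Along a further subsequence, $\xi_j\wto\xi$ in $L^2(\Om;\R^n)$ and $\abs{\D h_j}$ converges weakly* to a measure $\mu$ on $\Om$. Since $\sqrt{f(v_j)}\,\xi_j\wto\sqrt{f(1)}\,\xi$, we have
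\begin{equation}\label{eq:limits}
  f(1)\int_\Om\abs\xi^2\,\dd x\le\alpha\qquad\text{and}\qquad\mu(\Om)\le\beta\,.
\end{equation}

Let $g\in C^1(\R;\C)$ be Lipschitz with $\abs g\le1$ on $[-M,M]$, and let $\phi\in C_c^1(\Om;\C^n)$. We test $\D h_j$ with $g(u_j)\phi$ and obtain
\[
  \biggl|\int_\Om h_j\bigl(g(u_j)\diver\phi+g'(u_j)\,\xi_j\cdot\phi\bigr)\,\dd x\biggr|
  \le\int_\Om\abs\phi\,\dd\abs{\D h_j}\,.
\]
This is justified by mollifying $g(u_j)\in H^1$, which preserves the bound $\abs{g(u_j)}\le1$. The factors $h_j$, $g(u_j)$ and $g'(u_j)$ converge boundedly a.e., so that in the limit
\[
  \lambda\biggl|\int_\Om g(u)\diver\phi+g'(u)\,\xi\cdot\phi\,\dd x\biggr|\le\int_\Om\abs\phi\,\dd\mu\,.
\]
In other words, $g(u)$ has bounded variation and
\begin{equation}\label{eq:key}
  \lambda\,\bigabs{\D g(u)-g'(u)\,\xi\,\LL^n}\le\mu\,.
\end{equation}

The choice $g(t)=t/M$ shows that $u\in\BV(\Om)$. Now take $g(t)=e^{\ii kt}$ with $k>0$. By \ref{chain} and the mutual singularity of the three parts of the derivative, \eqref{eq:key} becomes
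\[
  k\abs{\nabla u-\xi}\,\LL^n+k\abs{\D^cu}
  +\bigabs{e^{\ii k(u^+-u^-)}-1}\,\HH^{n-1}\llcorner S_u\le\frac\mu\lambda\,.
\]
As $\mu$ is finite and independent of $k$, we get $\nabla u=\xi$ and $\D^cu=0$. Next, let $\rho$ be the density of the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\HH^{n-1}\llcorner S_u$. At $\HH^{n-1}$-a.e.\ point of $S_u$,
\[
  \rho\ge\lambda\sup_{k\in\mathbb Q,\,k>0}\bigabs{e^{\ii k(u^+-u^-)}-1}=2\lambda\,,
\]
because $u^+\ne u^-$ there. Hence $2\lambda\HH^{n-1}(S_u)\le\mu(\Om)$. Together with \eqref{eq:limits} this shows that $u\in\SBV^2(\Om)$ and
\[
  f(1)\int_\Om\abs{\nabla u}^2\,\dd x+2\lambda\HH^{n-1}(S_u)\le\alpha+\beta\,.
\]
Finally, $\lambda\to c_0$ as $a\to0$.
\end{proof}

\begin{remark}
The proof uses $P_\eps$ only through the inequalities \eqref{eq:phase}. With $W_\eps(s)=1-s$ and Young's inequality it therefore also gives the $\liminf$-inequality for the classical energy of \cite{AmbTor1992}, in which $P_\eps(v)$ is replaced by $\int_\Om\frac1{4\eps}(1-v)^2+\eps\abs{\nabla v}^2\,\dd x$.
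\end{remark}

The next statement does not involve $\eps$. The set $E_\delta$ will be the zero set of the phase field.

\begin{proposition}\label{prop:grid}
Under the hypotheses of Theorem~\ref{thm:main}, let $u\in\SBV^2(\Om)\cap L^\infty(\Om)$ and $\sigma>0$. For all small $\delta>0$ there are a Lipschitz function $w_\delta$ and a set $E_\delta\subset\R^n$ of finite perimeter such that
\begin{equation}\label{eq:rough}
  \norm{w_\delta-u}_{L^1(\Om)}\le C\sqrt\delta\,,\qquad
  \abs{\nabla w_\delta}\le\frac C\delta\,,\qquad
  \LL^n(E_\delta)\le C\delta\,,
\end{equation}
with $C$ independent of $\delta$, and
\begin{equation}\label{eq:sharp}
  f(1)\int_{\Om\setminus E_\delta}\abs{\nabla w_\delta}^2\,\dd x+c_0\Per(E_\delta)\le F(u,1)+\sigma\,.
\end{equation}
\end{proposition}

\begin{proof}
Below, $C$ may depend on everything except $\delta$. Extend $u$ to $\R^n$ by Lemma~\ref{lem:ext} and fix a bounded Borel representative. The extension has no energy on $\partial\Om$. So there is an open set $U\supset\overline\Om$ such that, with $S=S_u\cap U$,
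\begin{equation}\label{eq:U}
  f(1)\int_U\abs{\nabla u}^2\,\dd x+2c_0\HH^{n-1}(S)\le F(u,1)+\sigma\,.
\end{equation}
For $z\in\R^n$ we write $Q_z=z+[0,\delta]^n$.

\smallskip
\emph{Slabs around most of $S$.}
By \ref{rect} and inner regularity there are disjoint compact sets $K_1,\dots,K_m\subset S$ whose union $K$ satisfies $\HH^{n-1}(S\setminus K)<\sigma$, and each $K_l$ lies in a Lipschitz graph $\{x_n=\gamma_l(x')\}$ in its own orthonormal coordinates. By outer regularity and compactness, the projection of $K_l$ is contained in a finite union $A_l\subset\R^{n-1}$ of open cubes over which the graph has area at most $\HH^{n-1}(K_l)+\sigma/m$. Fix $\Lambda>\sqrt n\,(1+\max_l\operatorname{Lip}\gamma_l)$, and let $T_\delta$ be the union of the slabs
\[
  \bigl\{x : x'\in A_l,\ \abs{x_n-\gamma_l(x')}<\Lambda\delta\bigr\}\,,\qquad l=1,\dots,m\,.
\]
(For $n=1$ these are intervals around the points of $K$.) If $\delta$ is small, $T_\delta$ contains every cube $Q_z$ that meets $K$. The boundary of a slab consists of two translates of the graph over $A_l$ and a lateral part of area at most $C\delta$. Thus
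\begin{equation}\label{eq:slab}
  \LL^n(T_\delta)\le C\delta\,,\qquad
  \Per(T_\delta)\le2\HH^{n-1}(S)+2\sigma+C\delta\,.
\end{equation}

\smallskip
\emph{Good and bad cubes.}
Let $Z=\{z:Q_z\cap\Om\ne\emptyset\}$, and let $\delta$ be so small that $Q_z\subset U$ for all $z\in Z$. By \eqref{eq:sweep}, the points $z\in Z$ for which some edge of $Q_z$ meets $S\setminus K$ are contained in a Borel set $B\subset Z$ with
\begin{equation}\label{eq:bad}
  \LL^n(B)\le C_n\sigma\delta\,.
\end{equation}
Put $G=\{z\in Z\setminus B:Q_z\cap K=\emptyset\}$. For $z\in G$ no edge of $Q_z$ meets $S_u$.

Let $p_z$ be the function on $Q_z$ that is affine in each variable and equals $u$ at the vertices $z+\delta\kappa$, $\kappa\in\{0,1\}^n$. At each point, $\partial_ip_z$ is a convex combination of the difference quotients of $u$ along the $2^{n-1}$ edges parallel to $e_i$, and each weight has mean value $2^{1-n}$ over $Q_z$. So \ref{ftc} and Jensen's inequality give, for a.e.\ $z\in G$,
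\[
  \delta^{-n}\int_{Q_z}\abs{\partial_ip_z}^2\,\dd x
  \le2^{1-n}\sum_{\kappa:\,\kappa_i=0}\int_0^1\abs{\partial_iu(z+\delta\kappa+t\delta e_i)}^2\,\dd t\,.
\]
Integrating in $z$ and summing over $i$, we find
\begin{equation}\label{eq:good}
  \delta^{-n}\int_G\int_{Q_z}\abs{\nabla p_z}^2\,\dd x\,\dd z\le\int_U\abs{\nabla u}^2\,\dd x\,.
\end{equation}
Similarly, $p_z(x)$ is a convex combination of the vertex values, and $\norm{u(\cdot+h)-u}_{L^1(\R^n)}\le\abs h\,\abs{\D u}(\R^n)$ for $h\in\R^n$. Therefore
\begin{equation}\label{eq:L1}
  \delta^{-n}\int_Z\int_{Q_z}\abs{p_z-u}\,\dd x\,\dd z
  \le\sum_\kappa\int_{[0,1]^n}\int_{\R^n}\abs{u(z+\delta\kappa)-u(z+\delta\theta)}\,\dd z\,\dd\theta\le C\delta\,.
\end{equation}

\smallskip
\emph{Choice of the grid.}
We assign to $z\in Z$ the non-negative cost
\[
  q(z)=\1_G(z)\,f(1)\int_{Q_z}\abs{\nabla p_z}^2\,\dd x+\1_B(z)\,2nc_0\delta^{n-1}
  +\frac1{\sqrt\delta}\int_{Q_z}\abs{p_z-u}\,\dd x\,.
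\]
The sum of $q$ over $Y=(y+\delta\Z^n)\cap Z$, averaged over $y\in[0,\delta)^n$, equals $\delta^{-n}\int_Zq\,\dd z$. By \eqref{eq:bad}--\eqref{eq:L1} we can thus choose $y$ such that
\begin{equation}\label{eq:cost}
  \sum_{z\in Y}q(z)\le f(1)\int_U\abs{\nabla u}^2\,\dd x+C_nc_0\sigma+C\sqrt\delta\,.
\end{equation}
Define
\[
  w_\delta=p_z\ \text{ on }Q_z\ \text{ for }z\in y+\delta\Z^n\,,\qquad
  E_\delta=T_\delta\cup\bigcup_{z\in Y\cap B}Q_z\,.
\]
The interpolants agree on common faces and $u$ is bounded, so $w_\delta$ is Lipschitz with $\abs{\nabla w_\delta}\le C/\delta$. The sum in \eqref{eq:cost} is at most $C$. This gives $\norm{w_\delta-u}_{L^1(\Om)}\le C\sqrt\delta$ and $\#(Y\cap B)\le C\delta^{1-n}$, and with \eqref{eq:slab} we obtain \eqref{eq:rough}.

Every cube $Q_z$ with $z\in Y\setminus(G\cup B)$ meets $K$ and hence lies in $T_\delta$. Consequently, $\Om\setminus E_\delta$ is covered by the cubes with $z\in Y\cap G$. Since $\Per(Q_z)=2n\delta^{n-1}$, the left-hand side of \eqref{eq:sharp} is at most
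\[
  \sum_{z\in Y}q(z)+c_0\Per(T_\delta)\le F(u,1)+(1+2c_0+C_nc_0)\,\sigma+C\sqrt\delta\,,
\]
where we used \eqref{eq:cost}, \eqref{eq:slab} and \eqref{eq:U}. As $\sigma$ was arbitrary, the assertion follows.
\end{proof}

\begin{proposition}\label{prop:limsup}
Under the hypotheses of Theorem~\ref{thm:main}, $\Glimsup_{\eps\to0}F_\eps\le F$.
\end{proposition}

\begin{proof}
Only pairs $(u,1)$ with $u\in\GSBV^2(\Om)$ have to be considered. By \eqref{eq:trunc} and the lower semi-continuity of the upper $\Gamma$-limit we may assume that $u\in\SBV^2(\Om)\cap L^\infty(\Om)$.

Put $m_\eps=\varphi_\eps(W_\eps(0))$. By \ref{A2} and \ref{A4} we have $m_\eps\to\infty$ and $\eta_\eps m_\eps\to0$, so both $\eta_\eps$ and $\delta=\sqrt{\eta_\eps/m_\eps}$ tend to $0$. Given $\sigma>0$, take $w_\delta$ and $E_\delta$ from Proposition~\ref{prop:grid}, and let $v_\delta=1-\1_{E_\delta}$ on $\Om$. Then $(w_\delta,v_\delta)\to(u,1)$ by \eqref{eq:rough}. Using $f(0)=0$, $\nabla v_\delta=0$ and \eqref{eq:rough} again, we get
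\begin{multline*}
  F_\eps(w_\delta,v_\delta)\le\bigl(f(1)+\eta_\eps\bigr)\int_{\Om\setminus E_\delta}\abs{\nabla w_\delta}^2\,\dd x+c_\eps\Per(E_\delta)\\
  +C\Bigl(\frac{\eta_\eps}{\delta^2}+m_\eps\Bigr)\delta
  +\bigl(\abs{\varphi_\eps(W_\eps(1))}+\psi_\eps(0)\bigr)\LL^n(\Om)\,.
\end{multline*}
The third term equals $2C\sqrt{\eta_\eps m_\eps}$ and tends to $0$. So does the fourth, by \ref{A2} and \ref{A3}. Since $\eta_\eps\to0$ and $c_\eps\to c_0$, \eqref{eq:sharp} yields $\limsup_{\eps\to0}F_\eps(w_\delta,v_\delta)\le F(u,1)+\sigma$. It remains to let $\sigma\to0$.
\end{proof}

Propositions~\ref{prop:liminf} and~\ref{prop:limsup} together prove Theorem~\ref{thm:main}.

\appendix
\section{Auxiliary statements}\label{sec:aux}

The first inequality in \eqref{eq:phase} is the usual Modica-Mortola type estimate. A one-dimensional version is proved in \cite[Lemma~A.2]{BelBre2019} by mollification and a Jensen inequality for measures. Once one notices that $W_\eps\le c_\eps$, it follows from the chain rule in every dimension.

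\begin{lemma}\label{lem:phase}
Assumption~\ref{ass} implies that $W_\eps\le c_\eps$ on $[0,1]$. If $v\in\BV(\Om;[0,1])$, $a,T\in(0,1)$ and $h=\int_a^{v\vee a}W_\eps\,\dd s$, then
\begin{equation}\label{eq:phase}
  \abs{\D h}(\Om)\le P_\eps(v)\qquad\text{and}\qquad
  \LL^n\bigl(\{v\le T\}\bigr)\inf_{[0,T]}\varphi_\eps\circ W_\eps\le P_\eps(v)\,.
\end{equation}
\end{lemma}

\begin{proof}
The condition $\varphi_\eps^*\le\psi_\eps$ says that
\[
  W_\eps(s)\,t\le\varphi_\eps\bigl(W_\eps(s)\bigr)+\psi_\eps(t)\qquad\text{for all }s\in[0,1],\ t\ge0\,.
\]
Dividing by $t$ and letting $t\to\infty$ gives $W_\eps\le c_\eps$. So $\Phi(t)=\int_a^tW_\eps\,\dd s$ is $C^1$ with Lipschitz constant at most $c_\eps$, and $h=\Phi(v)\vee0$. Truncation does not increase the total variation, so \ref{chain} yields
\[
  \abs{\D h}(\Om)\le\int_\Om W_\eps(v)\abs{\nabla v}\,\dd x+c_\eps\bigl(\abs{\D^jv}(\Om)+\abs{\D^cv}(\Om)\bigr)\le P_\eps(v)\,.
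\]
Finally, the integrand in $P_\eps(v)$ is non-negative by the first inequality of this proof, and it is at least $\varphi_\eps(W_\eps(v))$ because $\psi_\eps\ge0$. This proves the second estimate in \eqref{eq:phase}.
\end{proof}

The last lemma is the standard extension by reflection.

\begin{lemma}\label{lem:ext}
If $\partial\Om$ is Lipschitz, every $u\in\SBV^2(\Om)\cap L^\infty(\Om)$ has an extension in $\SBV^2(\R^n)\cap L^\infty(\R^n)$ whose discontinuity set meets $\partial\Om$ in an $\HH^{n-1}$-null set.
\end{lemma}

\begin{proof}
By a smooth partition of unity it suffices to extend $u$ in this way to a small ball $V$ around a given boundary point. Near that point $\Om$ has the form $\{x_n>\gamma(x')\}$ in suitable coordinates, with $\gamma\colon\R^{n-1}\to\R$ Lipschitz. The map $R(x)=(x',2\gamma(x')-x_n)$ is a bi-Lipschitz involution that fixes the graph pointwise and exchanges its two sides.

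Let $u_0$ be the extension of $u$ by zero. By \ref{trace}, $u_0\in\SBV^2(\R^n)$, and $\abs{\D(u_0\circ R)}$ is bounded by an $L^2$-density plus a measure concentrated on $R(S_{u_0})=S_{u_0\circ R}$. This set has finite $\HH^{n-1}$-measure, so $u_0\circ R\in\SBV^2(\R^n)$ as well. If $V$ is small, $u_0+u_0\circ R$ equals $u$ in $V\cap\Om$ and $u\circ R$ in $V\setminus\overline\Om$. At $\HH^{n-1}$-a.e.\ point of $V\cap\partial\Om$ the function $u$ has an approximate limit from inside, and then $u\circ R$ has the same approximate limit from outside. Such a point is not in the discontinuity set of $u_0+u_0\circ R$.
\end{proof}

\end{document}
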